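\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\SDH}{\mathcal{SDH}}
\newcommand{\He}{\ch^e_{tw}(\ca)}
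\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Semi-derived Ringel-Hall algebras: a short proof]{A short proof of the Drinfeld double theorem for semi-derived Ringel-Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ca$ be a hereditary abelian category over a finite field, with finite morphism and extension spaces. Lu and Peng proved that the twisted semi-derived Ringel-Hall algebra of $\ca$ is the Drinfeld double of its twisted extended Ringel-Hall algebra. We give a short self-contained proof, in the same generality.

The proof rests on one fact about the Hall algebra of $\Z/2$-graded complexes before localization: the differences of complexes with the same homology and the same Grothendieck classes of images span a two-sided ideal. This description is self-dual, so only one side has to be checked, and only contractible complexes enter the check. The same fact yields the existence of the localization, its natural basis, and the tilting theorem of Lu and Peng.
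\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hall algebra of an abelian category over a finite field records the extensions between its objects. Ringel \cite{R} and Green \cite{Gr} showed that for quiver representations it realizes one half of a quantum group. The whole quantum group is reached by forming a Drinfeld double \cite{X}, in which the commutation rule between the two halves is imposed.

Bridgeland \cite{Br} obtained this rule from a Hall product, by localizing the Hall algebra of $\Z/2$-graded complexes of projective objects. Yanagida \cite{Y} identified Bridgeland's algebra with the Drinfeld double, and Gorsky \cite{Gor} extended the construction to exact categories with enough projectives. Lu and Peng \cite{LP} dispensed with projective objects. To any hereditary abelian category $\ca$ with finite morphism and extension spaces they attached the semi-derived Ringel-Hall algebra $\SDH(\ca)$. Their main theorem says that its twisted form is the Drinfeld double of the twisted extended Ringel-Hall algebra $\He$.

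Most of their proof is spent on finding a basis of $\SDH(\ca)$. They bound the homological dimensions of all acyclic complexes, verify the Ore conditions, construct an auxiliary bimodule over a quantum torus, find a basis of it, and identify it with $\SDH(\ca)$ by separate left and right arguments. The commutator relation is then checked by counting orbits. Zhang \cite{Z} shortened this last step using the associativity of Hall numbers, but his argument takes the structure of $\SDH(\ca)$ from \cite{LP}. The construction was extended to $1$-Gorenstein algebras in \cite[Appendix A]{LW}.

In this paper we give a short proof of the whole theorem. The defining ideal of $\SDH(\ca)$ is not symmetric in subobjects and quotients, and we replace it by a larger one which is. In Section \ref{sec:complexes} we define the \emph{type} of a complex, consisting of its homology and the Grothendieck classes of the images of its differentials. In Section \ref{sec:semi} we show that the \emph{linear span} $J$ of the differences of complexes of equal type is already a two-sided ideal of the Hall algebra (see Proposition \ref{prop:ideal}). One long exact sequence shows that it is a left ideal, and passing to $\ca^{op}$ gives the other side. The quotient by $J$ has the types as a basis, and acyclic complexes act on it by translating types. So the localization and its basis can be read off (see Theorems \ref{thm:loc} and \ref{thm:basis}). No homological dimension of a general acyclic complex, no auxiliary bimodule and no separate right-hand argument is needed.

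In Section \ref{sec:double} we prove the main theorem (see Theorem \ref{thm:main}). Both sides of the commutator relation turn out to be the sum of all complexes with two given components. The existence and uniqueness of the double come out of the proof, and Green's formula is not used. Section \ref{sec:tilting}, which is not needed for the main theorem, derives the tilting theorem of \cite{LP} from the same ideal (see Theorem \ref{thm:tilting}).

Several ingredients come from \cite{LP}, and we prove each of them in the form we need. The type is the degree used in \cite[\S3.4]{LP}, and Lemma \ref{lem:type} is part of \cite[Lemma 3.13]{LP}. The complex in Lemma \ref{lem:roof} is that of \cite[Lemma 2.1]{LP}. The count \eqref{eq:count} is a special case of the one in \cite[Lemma 3.16]{LP}. Lemma \ref{lem:mu} adapts the inequality in the proof of \cite[Theorem 3.25]{LP}, and pairs of differentials are counted in \cite[Lemma 4.8]{LP}. Differences of complexes of equal type also occur, as generators of an ideal, in later work on $\imath$Hall algebras; cf.\ \cite{LR}. Our contribution is the direct proof that their span is an ideal, and the deduction of the theory from this. Apart from standard homological algebra, we use only the associativity of Hall algebras, Ore's theorem and the Riedtmann-Peng formula.

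\section{$\Z/2$-graded complexes and their types}\label{sec:complexes}

Throughout, $\ca$ is an essentially small $\F_q$-linear abelian category with $\Ext^2_\ca=0$ and with finite-dimensional $\Hom$ and $\Ext^1$ spaces. The category $\ca^{op}$ satisfies the same assumptions. We write $\widehat A$ for the class of $A$ in $K_0(\ca)$ and use the additive Euler forms
\[
\langle A,B\rangle=\dim\Hom_\ca(A,B)-\dim\Ext^1_\ca(A,B),\qquad (A,B)=\langle A,B\rangle+\langle B,A\rangle
\]
on $K_0(\ca)$, omitting hats inside them. The Euler form of \cite{LP} is $q^{\langle\cdot,\cdot\rangle}$. We put $v=\sqrt q$.

\subsection{Contractible complexes}

Let $\cc=\cc_{\Z/2}(\ca)$ be the abelian category of complexes $M=(M^0,M^1,d^0,d^1)$, where $d^i\colon M^i\to M^{i+1}$ and $d^{i+1}d^i=0$ for $i\in\Z/2$. The shift of $M$ is $M^*=(M^1,M^0,-d^1,-d^0)$. For $X\in\ca$ put
\begin{align*}
K_X&=(X,X,1,0), & K_X^*&=(X,X,0,1),\\
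C_X&=(0,X,0,0), & C_X^*&=(X,0,0,0).
\end{align*}
We call a complex \emph{contractible} if it is isomorphic to some $K_X\oplus K_Y^*$.

The space $\Ext^1_\cc(L,M)$ is finite. Indeed, the kernel of its map to $\bigoplus_i\Ext^1_\ca(L^i,M^i)$ consists of the degreewise split extensions, and these form a subquotient of $\bigoplus_i\Hom_\ca(L^i,M^{i+1})$. We abbreviate
\[
e(L,M)=\dim\Hom_\cc(L,M)-\dim\Ext^1_\cc(L,M).
\]

\begin{lemma}\label{lem:adj}
For $X\in\ca$, $M\in\cc$ and $p\ge0$ we have
\[
\Ext^p_\cc(K_X,M)\cong\Ext^p_\ca(X,M^0),\qquad \Ext^p_\cc(M,K_X)\cong\Ext^p_\ca(M^1,X),
\]
and likewise for $K_X^*$ with $M^0$ and $M^1$ exchanged. In particular, if $K$ is contractible, then $\Ext^2_\cc(M,K)=0$, and $e(M,K)$ depends on $M$ only through $\widehat{M^0}$ and $\widehat{M^1}$.
\end{lemma}

\begin{proof}
The functor $X\mapsto K_X$ is left adjoint to $M\mapsto M^0$ and right adjoint to $M\mapsto M^1$. All three functors are exact, so the adjunctions extend to Yoneda extension groups. The shift gives the statement for $K_X^*$.
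\end{proof}

\subsection{Types}

Put $r^i(M)=\widehat{\Img d^i}\in K_0(\ca)$. The \emph{type} of $M$ is
\[
\tau(M)=\big([H^0(M)],[H^1(M)],r^0(M),r^1(M)\big).
\]
It determines $\widehat{M^i}=\widehat{H^i(M)}+r^0(M)+r^1(M)$. Adding an acyclic complex $K$ translates the last two entries, so
\begin{equation}\label{eq:cancel}
\tau(M\oplus K)=\tau(N\oplus K)\iff\tau(M)=\tau(N).
\end{equation}

\begin{lemma}\label{lem:type}
If $0\to M\to E\to L\to0$ is exact and $M$ or $L$ is acyclic, then $\tau(E)=\tau(L\oplus M)$.
\end{lemma}

\begin{proof}
The long exact sequence gives $H^i(E)\cong H^i(L\oplus M)$. The snake map $\Ker d_L^i\to\Coker d_M^i$ factors through $H^i(L)\to H^{i+1}(M)$, so it vanishes. Hence the kernels of $d^i$ form a short exact sequence, and $r^i(E)=r^i(L)+r^i(M)$.
\end{proof}

\subsection{Complexes of the same type}

Let $M\in\cc$, and let $\iota\colon Z\to M^0$ and $\pi\colon M^1\to Q$ be the kernel and cokernel of $d^0$. Then $d^1=\iota\bar d\pi$ for a unique $\bar d\colon Q\to Z$. The complex $\overline M=(Z,Q,0,\bar d)$ has the same homology as $M$, and $\Img\bar d\cong\Img d^1$. Thus
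\begin{equation}\label{eq:bar}
\tau(M)=\tau(\overline M\oplus K_{\Img d^0}).
\end{equation}

\begin{lemma}\label{lem:roof}
There are a complex $N$ and short exact sequences
\[
0\to K_Z\to N\to M\to0,\qquad 0\to K_{M^0}\to N\to\overline M\to0.
\]
\end{lemma}

\begin{proof}
Since $\Ext^2_\ca(Q,Z)=0$, the extension $0\to\Img d^0\to M^1\to Q\to0$ is the pushout along $M^0\to\Img d^0$ of an extension $0\to M^0\xrightarrow{i}E\to Q\to0$. So there is an epimorphism $p\colon E\to M^1$ with $pi=d^0$, $\Ker p=i(Z)$ and $\Ker\pi p=i(M^0)$. Put
\[
N=\Big(M^0\oplus Z,\ E,\ (i,0),\ \tbinom{0}{\bar d\pi p}\Big).
\]
This is a complex, and $((1,\iota),p)\colon N\to M$ and $((0,1),\pi p)\colon N\to\overline M$ are epimorphisms of complexes. In degree $0$ their kernels are the image of $\binom{\iota}{-1}$ and the summand $M^0$. The map $(i,0)$ sends these isomorphically onto $i(Z)$ and $i(M^0)$, which are the kernels in degree $1$.
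\end{proof}

Let $\sim$ be the equivalence relation on $\Iso(\cc)$ generated by $N\sim K\oplus N/K$ for contractible subcomplexes $K\subseteq N$. It is compatible with direct sums, and it preserves types by Lemma \ref{lem:type}. The converse holds stably.

\begin{proposition}\label{prop:stable}
If $\tau(M)=\tau(N)$, then $M\oplus K\sim N\oplus K$ for some contractible complex $K$.
\end{proposition}

\begin{proof}
In the commutative monoid $(\Iso(\cc)/{\sim},\oplus)$, invert the contractible complexes. We must show that the image of $M$ in the resulting monoid depends only on $\tau(M)$. The maps $X\mapsto K_X$ and $X\mapsto K_X^*$ are additive on short exact sequences, so they extend to homomorphisms $\kappa,\kappa^*$ from $K_0(\ca)$ to its group of units. Lemma \ref{lem:roof} gives $M+K_Z=\overline M+K_{M^0}$, that is, $M=\overline M+\kappa(r^0(M))$. The same step with the degrees exchanged, applied to $\overline M$, removes the other differential:
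\[
M=C^*_{H^0(M)}+C_{H^1(M)}+\kappa(r^0(M))+\kappa^*(r^1(M)).\qedhere
\]
\end{proof}

\section{Semi-derived Ringel-Hall algebras}\label{sec:semi}

In this section we show that the Hall product descends to types, and deduce the structure of $\SDH(\ca)$.

\subsection{Definitions}

The Hall algebra $\ch=\ch(\cc)$ is the $\Q$-vector space on $\Iso(\cc)$ with the product
\[
[L]\diamond[M]=\frac1{|\Hom_\cc(L,M)|}\sum_{\xi\in\Ext^1_\cc(L,M)}[E_\xi],
\]
where $0\to M\to E_\xi\to L\to0$ represents $\xi$. It is associative with unit $[0]$; see \cite{R,Br}. The same formula defines $\ch(\ca)$.

Let $I$ be the two-sided ideal generated by the elements $[N]-[K\oplus N/K]$ with $K\subseteq N$ acyclic. Let $S\subseteq\ch/I$ be the multiplicative set of nonzero rational multiples of classes of acyclic complexes. Following \cite{LP}, the \emph{semi-derived Ringel-Hall algebra} is the right localization
\[
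\SDH(\ca)=(\ch/I)[S^{-1}].
\]
Here a right localization of a ring $R$ at $S$ is a homomorphism $R\to R'$ such that $S$ maps to units, every element of $R'$ is a fraction $xs^{-1}$, and every $x$ in the kernel satisfies $xs=0$ for some $s\in S$. It is unique if it exists. By Ore's theorem \cite[\S10A]{Lam}, it exists and is injective when $S$ consists of non-zero-divisors with $sR=Rs$.

\subsection{The ideal of types}

Let $J\subseteq\ch$ be the linear span of the differences $[M]-[N]$ with $\tau(M)=\tau(N)$. The space $\ch/J$ has a basis indexed by the types of complexes. For $K$ acyclic, Lemma \ref{lem:type} gives
\begin{equation}\label{eq:MK}
[M]\diamond[K]\equiv q^{-e(M,K)}[M\oplus K],\qquad [K]\diamond[M]\equiv q^{-e(K,M)}[M\oplus K]
\end{equation}
modulo $J$.

\begin{proposition}\label{prop:ideal}
The subspace $J$ is a two-sided ideal containing $I$. For each $x\in J$ there is a contractible $K$ with $x\diamond[K]\in I$.
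\end{proposition}

\begin{proof}
Let $J_0\subseteq I\cap J$ be the span of the differences $[M]-[N]$ with $M\sim N$. For $K$ contractible, the first congruence in \eqref{eq:MK} holds modulo $J_0$, and its scalar depends on $M$ only through $\tau(M)$ by Lemma \ref{lem:adj}. This has two consequences.
\begin{itemize}
\item[(a)] If $K$ is contractible and $x\diamond[K]\in J$, then $x\in J$. This follows from \eqref{eq:cancel}.
\item[(b)] If $x\in J$, then $x\diamond[K]\in J_0$ for some contractible $K$. Take the direct sum of the complexes that Proposition \ref{prop:stable} provides for the finitely many differences making up $x$.
\end{itemize}
The last assertion of the proposition follows from (b).

We claim that $\ch\diamond J_0\subseteq J$. Let $L\in\cc$, let $K\subseteq N$ be contractible, and put $M=N/K$. Since $\Ext^2_\cc(L,K)=0$, we have an exact sequence
\begin{multline*}
0\to\Hom_\cc(L,K)\to\Hom_\cc(L,N)\to\Hom_\cc(L,M)\\
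\to\Ext^1_\cc(L,K)\to\Ext^1_\cc(L,N)\xrightarrow{\ \rho\ }\Ext^1_\cc(L,M)\to0.
\end{multline*}
So each fibre of $\rho$ has $q^{-e(L,K)}|\Hom_\cc(L,N)|/|\Hom_\cc(L,M)|$ elements. Moreover $E_{\rho(\xi)}\cong E_\xi/K$, so $E_\xi$ has the type of $K\oplus E_{\rho(\xi)}$. Hence
\begin{equation}\label{eq:count}
[L]\diamond[N]\equiv\frac{q^{-e(L,K)}}{|\Hom_\cc(L,M)|}\sum_{\eta\in\Ext^1_\cc(L,M)}[K\oplus E_\eta]\pmod J.
\end{equation}
The right side does not change when $N$ is replaced by $K\oplus M$. This proves the claim.

Now let $x\in J$ and $y\in\ch$, and choose $K$ as in (b). Then $y\diamond x\diamond[K]\in\ch\diamond J_0\subseteq J$, so $y\diamond x\in J$ by (a). Thus $J$ is a left ideal.

A complex $(M^0,M^1,d^0,d^1)$ over $\ca$ gives the complex $(M^0,M^1,d^1,d^0)$ over $\ca^{op}$, with the same homology objects and with $r^0,r^1$ exchanged. This identifies $\ch^{op}$ with $\ch(\cc_{\Z/2}(\ca^{op}))$ and matches the two subspaces $J$. By what we have just proved, applied to $\ca^{op}$, the subspace $J$ is also a right ideal. It contains the generators of $I$ by Lemma \ref{lem:type}.
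\end{proof}

\begin{theorem}\label{thm:loc}
The localization $\SDH(\ca)$ exists, and the kernel of the map $\ch\to\SDH(\ca)$ is $J$.
\end{theorem}

\begin{proof}
Let $K$ be acyclic. By \eqref{eq:MK} and \eqref{eq:cancel}, left and right multiplication by $[K]$ on the algebra $\ch/J$ are injective and have the same image. So $\ch/J$ embeds in its right localization $R'$ at the image of $S$. The map $\ch/I\to R'$ has kernel $J/I$, and each element of $J/I$ is killed on the right by an element of $S$, by Proposition \ref{prop:ideal}. Hence $R'$ is also the right localization of $\ch/I$.
\end{proof}

\subsection{The twisted algebra and its basis}

The algebra $\SDH(\ca)$ is graded by $\deg[M]=(\widehat{M^0},\widehat{M^1})$. The twisted algebra $\SDH_{tw}(\ca)$ is $\C\otimes_\Q\SDH(\ca)$ with the product
\[
x*y=v^{\langle\alpha^0,\beta^0\rangle+\langle\alpha^1,\beta^1\rangle}\,x\diamond y
\qquad\big(\deg x=(\alpha^0,\alpha^1),\ \deg y=(\beta^0,\beta^1)\big).
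\]
The shift induces an algebra involution of it. Put $\chi(M)=\widehat{M^1}-\widehat{M^0}$. From \eqref{eq:MK} and Lemma \ref{lem:adj} we get
\begin{equation}\label{eq:twMK}
[M]*[K_X]=v^{-\langle\chi(M),X\rangle}[M\oplus K_X],\qquad [K_X]*[M]=v^{\langle X,\chi(M)\rangle}[M\oplus K_X].
\end{equation}
The same formulas hold for $K_X^*$ with the exponents negated.

Since $\chi$ vanishes on acyclic complexes, the units $[K_X]$ and $[K_Y^*]$ commute with one another, and $[K_X]*[K_Y]=[K_{X\oplus Y}]$. They depend only on $\widehat X$ and $\widehat Y$. So they extend to homomorphisms $\alpha\mapsto K_\alpha$ and $\alpha\mapsto K_\alpha^*$ from $K_0(\ca)$ to the group of units, and
\begin{equation}\label{eq:comm}
K_\alpha*[M]=v^{(\alpha,\chi(M))}[M]*K_\alpha,\qquad K^*_\alpha*[M]=v^{-(\alpha,\chi(M))}[M]*K^*_\alpha.
\end{equation}
Comparing types and using \eqref{eq:twMK}, we obtain, with $r^i=r^i(M)$,
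\begin{equation}\label{eq:normal}
[M]=v^{\langle\chi(M),\,r^0-r^1\rangle}\,[C_{H^1(M)}\oplus C^*_{H^0(M)}]*K_{r^0}*K^*_{r^1}.
\end{equation}

\begin{theorem}\label{thm:basis}
The elements $[C_A\oplus C_B^*]*K_\alpha*K_\beta^*$, for $[A],[B]\in\Iso(\ca)$ and $\alpha,\beta\in K_0(\ca)$, form a basis of $\SDH_{tw}(\ca)$.
\end{theorem}

\begin{proof}
They span by \eqref{eq:normal}, applied to numerators and denominators. Given finitely many of them, multiply on the right by $[K_X]*[K_Y^*]$, where $X,Y$ are chosen so that all the $\alpha+\widehat X$ and $\beta+\widehat Y$ are classes of objects. By \eqref{eq:twMK} we obtain nonzero multiples of classes of complexes of pairwise distinct types. These are linearly independent by Theorem \ref{thm:loc}.
\end{proof}

\subsection{A triangular decomposition}

The category $\ca$ need not have finite length, so we use induction on the nonnegative integer
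\[
\mu(A,B)=\dim\End_{\cd^b(\ca)}(A[1]\oplus B).
\]

\begin{lemma}\label{lem:mu}
If $g\colon A\to B$ is nonzero, then $\mu(\Ker g,\Coker g)<\mu(A,B)$.
\end{lemma}

\begin{proof}
Put $X=A[1]\oplus B$ and $Y=(\Ker g)[1]\oplus\Coker g$. As $\ca$ is hereditary, there is a triangle $A\xrightarrow{g}B\to Y\to A[1]$. Applying $\Hom(Y,-)$ and then $\Hom(-,X)$ to it gives
\[
\dim\End(Y)\le\dim\Hom(Y,X)\le\dim\End(X)-\operatorname{rank}\Hom(g,X).
\]
The rank is positive, since the inclusion $B\to X$ does not kill $g$.
\end{proof}

\begin{theorem}\label{thm:tri}
The elements $[C_A]*[C_B^*]*K_\alpha*K_\beta^*$, for $[A],[B]\in\Iso(\ca)$ and $\alpha,\beta\in K_0(\ca)$, form a basis of $\SDH_{tw}(\ca)$.
\end{theorem}

\begin{proof}
We have $\Hom_\cc(C_A,C_B^*)=0$. The classes in $\Ext^1_\cc(C_A,C_B^*)$ correspond bijectively to the maps $g\colon A\to B$, with middle terms $(B,A,0,g)$. The twisting factor is $1$, so
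\begin{equation}\label{eq:CC}
[C_A]*[C_B^*]=\sum_{g\in\Hom_\ca(A,B)}[(B,A,0,g)].
\end{equation}
The term $g=0$ is $[C_A\oplus C_B^*]$. By \eqref{eq:normal}, any other term is a multiple of $[C_{\Ker g}\oplus C^*_{\Coker g}]*K^*_{\widehat{\Img g}}$, which has smaller $\mu$ by Lemma \ref{lem:mu}. So the given family is unitriangular with respect to the basis of Theorem \ref{thm:basis}.
\end{proof}

\begin{remark}
On homogeneous elements the products $*$ and $\diamond$ differ by nonzero scalars. So Theorems \ref{thm:basis} and \ref{thm:tri} also hold for $\SDH(\ca)$ and $\diamond$, which is how they are stated in \cite[Theorems 3.20 and 3.25]{LP}.
\end{remark}

\section{The Drinfeld double}\label{sec:double}

In this section we recall the defining relation of the double and prove the main theorem.

\subsection{The defining relation}

The algebra $\He$ has the $\C$-basis $[A]*k_\alpha$, with $[A]\in\Iso(\ca)$ and $\alpha\in K_0(\ca)$. Its product is given by
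\[
[A]*[B]=v^{\langle A,B\rangle}[A]\diamond[B],\qquad k_\alpha*k_\beta=k_{\alpha+\beta},\qquad k_\alpha*[B]=v^{(\alpha,B)}[B]*k_\alpha.
\]
Green's coproduct, which may be an infinite sum, and Green's pairing are
\begin{align*}
\Delta([A]*k_\alpha)&=\sum_{U\subseteq A}v^{\langle A/U,U\rangle}\,([A/U]*k_{\alpha+\widehat U})\otimes([U]*k_\alpha),\\
\varphi([A]*k_\alpha,[B]*k_\beta)&=v^{(\alpha,\beta)}\,|\{\text{isomorphisms }B\to A\}|.
\end{align*}
This is the coproduct of \cite[\S4.1]{LP}. Indeed, by the Riedtmann-Peng formula \cite{Rie,P}, the number of subobjects $U\subseteq A$ with $A/U\cong X$ and $U\cong Y$ is
\[
\frac{|\Ext^1_\ca(X,Y)_A|}{|\Hom_\ca(X,Y)|}\,\frac{|\Aut A|}{|\Aut X|\,|\Aut Y|},
\]
where the subscript selects the extensions with middle term isomorphic to $A$.

The \emph{Drinfeld double} is the space $\He\otimes\He$ with an algebra structure satisfying the following conditions.
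\begin{itemize}
\item[(D1)] The maps $a\mapsto a^+=a\otimes1$ and $b\mapsto b^-=1\otimes b$ are algebra homomorphisms.
\item[(D2)] $a^+b^-=a\otimes b$.
\item[(D3)] $\sum\varphi(a_{(2)},b_{(1)})\,a_{(1)}^+b_{(2)}^-=\sum\varphi(a_{(1)},b_{(2)})\,b_{(1)}^-a_{(2)}^+$.
\end{itemize}

Take $a=[A]*k_\alpha$ and $b=[B]*k_\beta$. A choice of $U\subseteq A$, of $W\subseteq B$ and of an isomorphism $B/W\to U$ is the same as a morphism $f\colon B\to A$. So, as in \cite[\S8]{SV} and \cite[\S2]{BP}, the left side of (D3) is a finite sum over morphisms:
\begin{equation}\label{eq:left}
\sum_{f\colon B\to A}v^{\langle Q,U\rangle+\langle U,W\rangle+(\alpha,\beta+W)}\,\big([Q]*k_{\alpha+\widehat U}\big)^+\big([W]*k_\beta\big)^-,
\end{equation}
where $W=\Ker f$, $U=\Img f$ and $Q=\Coker f$. Since $\varphi$ is symmetric, the right side of (D3) is obtained by exchanging $(A,\alpha,+)$ with $(B,\beta,-)$.

\subsection{The isomorphism}

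The complexes $C_A$ form an extension-closed copy of $\ca$ in $\cc$, and so do the $C_A^*$. Together with \eqref{eq:comm}, this shows that
\[
I_+([A]*k_\alpha)=[C_A]*K_\alpha,\qquad I_-([A]*k_\alpha)=[C_A^*]*K_\alpha^*
\]
define algebra homomorphisms $\He\to\SDH_{tw}(\ca)$. The shift exchanges them.

\begin{lemma}\label{lem:D3}
Relation {\rm(D3)} holds in $\SDH_{tw}(\ca)$ for $a^+=I_+(a)$ and $b^-=I_-(b)$. For $a=[A]*k_\alpha$ and $b=[B]*k_\beta$, both sides are equal to
\begin{equation}\label{eq:both}
v^{(\alpha,\beta)}\sum_{fg=0,\ gf=0}[(B,A,f,g)]*K_\alpha*K_\beta^*,
\end{equation}
where $f\colon B\to A$ and $g\colon A\to B$.
\end{lemma}

\begin{proof}
Fix $f$, with $W,U,Q$ as above. The maps $g$ with $fg=0$ and $gf=0$ correspond bijectively to the maps $\bar g\colon Q\to W$. By \eqref{eq:bar}, \eqref{eq:twMK} and \eqref{eq:CC},
\[
\sum_g[(B,A,f,g)]=\sum_{\bar g}[(W,Q,0,\bar g)\oplus K_U]=v^{\langle Q,U\rangle-\langle W,U\rangle}\,[C_Q]*[C_W^*]*K_{\widehat U}.
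\]
In the term of \eqref{eq:left} indexed by $f$, moving $K_{\alpha+\widehat U}$ to the right of $[C_W^*]$ contributes $v^{-(\alpha+U,W)}$. That term is therefore
\[
v^{(\alpha,\beta)+\langle Q,U\rangle-\langle W,U\rangle}\,[C_Q]*[C_W^*]*K_{\widehat U}*K_\alpha*K_\beta^*.
\]
Summing over $f$ shows that the left side of (D3) is \eqref{eq:both}. The right side of (D3) is obtained from the left by exchanging $(A,\alpha)$ with $(B,\beta)$ and applying the shift. This operation fixes \eqref{eq:both}.
\end{proof}

We can now prove the theorem of Lu and Peng \cite[Theorem 4.9 and Corollary 4.10]{LP}.

\begin{theorem}\label{thm:main}
There is exactly one algebra structure on $\He\otimes\He$ satisfying {\rm(D1)--(D3)}, and
\[
m\colon\He\otimes\He\longrightarrow\SDH_{tw}(\ca),\qquad a\otimes b\mapsto I_+(a)*I_-(b),
\]
is an algebra isomorphism from this Drinfeld double onto the twisted semi-derived Ringel-Hall algebra. Both algebras are isomorphic to the free product $D$ of two copies of $\He$ modulo the relations {\rm(D3)}.
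\end{theorem}

\begin{proof}
The map $m$ is bijective by Theorem \ref{thm:tri} and \eqref{eq:comm}. By Lemma \ref{lem:D3} it factors as
\[
\He\otimes\He\xrightarrow{\ j\ }D\xrightarrow{\ \psi\ }\SDH_{tw}(\ca),
\]
where $j(a\otimes b)=a^+b^-$ and $\psi$ is an algebra homomorphism.

We show that $j$ is surjective. For $a=[A]*k_\alpha$ and $b=[B]*k_\beta$, the left side of (D3) lies in $\Img j$. The right side is a sum over $g\colon A\to B$. Its term $g=0$ is a nonzero multiple of $b^-a^+$, and each other term is a multiple of some $([\Coker g]*k_\gamma)^-([\Ker g]*k_\alpha)^+$. Induction on $\mu(A,B)$, using Lemma \ref{lem:mu}, gives $b^-a^+\in\Img j$. So $\Img j$ is a subalgebra containing the generators of $D$.

It follows that $j$ and $\psi$ are both bijective. Transporting the product along $j$ gives a structure satisfying (D1)--(D3), for which $m$ is an algebra isomorphism. Any structure satisfying (D1)--(D3) receives an algebra homomorphism from $D$ sending $a^+b^-$ to $a\otimes b$. This homomorphism is $j^{-1}$, which proves uniqueness.
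\end{proof}

\begin{remark}
When $\Delta$ involves infinite sums, \cite{LP} also considers the completion of $\SDH_{tw}(\ca)$ with respect to the basis in Theorem \ref{thm:tri}. The map $m$ sends the standard basis of the tensor product to nonzero multiples of that basis. So it extends coefficientwise to the completions, and it identifies the structure constants there as well.
\end{remark}

\section{Tilting objects}\label{sec:tilting}

In this section we deduce \cite[Theorem 5.13]{LP} from Proposition \ref{prop:ideal}. Let $T\in\ca$ be a tilting object in the sense of \cite{HRS}, and put $\cp=\add T$ and $\ct=\Fac T$. This means that:
\begin{itemize}
\item $\ct$ is a torsion class, and every object embeds in an object of $\ct$;
\item $\cp$ consists of the $Z\in\ct$ with $\Ext^1_\ca(Z,\ct)=0$;
\item $\Hom_\ca(T,X)=0=\Ext^1_\ca(T,X)$ only for $X=0$.
\end{itemize}
Let $\cc(\cp)$ be the extension-closed subcategory of $\cc$ consisting of complexes with components in $\cp$. The categories $\ca$ and $\cc$ are Krull-Schmidt, being abelian and Hom-finite. The first lemma is standard; cf.\ \cite{HRS,Br}.

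\begin{lemma}\label{lem:tilt}
The functor $\ck^b(\cp)\to\cd^b(\ca)$ is an equivalence. In particular, $K_0(\ca)$ is the split Grothendieck group of $\cp$. Every acyclic $K\in\cc(\cp)$ is isomorphic to some $K_P\oplus K_Q^*$ with $P,Q\in\cp$, and $\Ext^1_\cc(K,M)=0=\Ext^1_\cc(M,K)$ for all $M\in\cc(\cp)$.
\end{lemma}

\begin{proof}
By heredity, an object of $\ct$ which embeds in an object of $\cp$ lies in $\cp$.

For $X\in\ct$, the evaluation map $\Hom_\ca(T,X)\otimes T\to X$ is an epimorphism, and its kernel $Z$ satisfies $\Ext^1_\ca(T,Z)=0$. The torsion-free quotient of $Z$ is killed by both $\Hom_\ca(T,-)$ and $\Ext^1_\ca(T,-)$, so it is zero. Thus $Z\in\ct$, and so $Z\in\cp$. As every object of $\ca$ is the kernel of an epimorphism between objects of $\ct$, it follows that $\cp$ generates $\cd^b(\ca)$. The functor is fully faithful because $\Ext^{p}_\ca(T,T)=0$ for $p>0$.

If $K\in\cc(\cp)$ is acyclic, the images of its differentials lie in $\ct$, hence in $\cp$. So the sequences $0\to\Img d^{i-1}\to K^i\to\Img d^i\to0$ split. The vanishing now follows from Lemma \ref{lem:adj}.
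\end{proof}

\begin{lemma}\label{lem:rigid}
Complexes $L,M\in\cc(\cp)$ of the same type are isomorphic.
\end{lemma}

\begin{proof}
The cone $K'$ of $1_L$ is acyclic and fits into $0\to L\to K'\to L^*\to0$. By Proposition \ref{prop:ideal} we have $[L^*]\diamond[L]\equiv[L^*]\diamond[M]$ modulo $J$. All coefficients in these products are nonnegative, so there is an extension $0\to M\to K\to L^*\to0$ with $\tau(K)=\tau(K')$. By Lemma \ref{lem:tilt}, $K\cong K'$, since an object of $\cp$ is determined by its class. By the same lemma, the pullback of the two epimorphisms onto $L^*$ splits both as $L\oplus K$ and as $M\oplus K'$. Hence $L\cong M$.
\end{proof}

\begin{theorem}\label{thm:tilting}
The right localization of $\ch(\cc(\cp))$ at the nonzero multiples of classes of acyclic complexes exists. The inclusion $\cc(\cp)\subseteq\cc$ induces an algebra isomorphism from it onto $\SDH(\ca)$.
\end{theorem}

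\begin{proof}
By Lemma \ref{lem:rigid}, $\ch(\cc(\cp))$ embeds in $\ch/J$, so its acyclic classes are non-zero-divisors. By Lemma \ref{lem:tilt}, the congruences \eqref{eq:MK} are equalities in $\ch(\cc(\cp))$. So the localization exists, and it embeds in $\SDH(\ca)$.

Let $M\in\cc$. Represent $H^0(M)\oplus H^1(M)[1]$ by a bounded complex over $\cp$, and reduce its grading modulo $2$. This gives $L\in\cc(\cp)$ with the same homology as $M$. Since $\cp$ generates $K_0(\ca)$, there are acyclic $K,K'\in\cc(\cp)$ with $\tau(M\oplus K)=\tau(L\oplus K')$. Then
\[
[M]=q^{-e(M,K)}\,[L\oplus K']\diamond[K]^{-1}
\]
lies in the image. If $M$ is acyclic, then so is $L$, and $[M]^{-1}$ lies in the image too.
\end{proof}

\begin{remark}
The formula for the inverse given in \cite{LP} follows at once. Suppose that $0\to M\to X\to T_2\to0$ and $0\to T_1\to T_0\to X\to0$ are exact, with $T_i\in\cc(\cp)$ and $T_1,T_2$ acyclic. Then $\tau(T_0)=\tau(M\oplus T_1\oplus T_2)$ by Lemma \ref{lem:type}, so $[M]=q^{-e(M,T_1\oplus T_2)}[T_0]\diamond[T_1\oplus T_2]^{-1}$.
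\end{remark}

\end{document}
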